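\documentclass{article}
\usepackage{amsmath,amsfonts,latexsym,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{remark}
 {\begin{trivlist}\item[]{\bf Remark.}}
 {\end{trivlist}}
\newenvironment{proof}
 {\begin{trivlist}\item[]{\bf Proof.}}
 {\hfill$\Box$\end{trivlist}}
\newcommand{\me}{{\mathbb E}}
\newcommand{\nz}{{\mathbb N}}
\newcommand{\pr}{{\mathbb P}}
\newcommand{\rz}{{\mathbb R}}
\renewcommand{\thesubsection}{\arabic{subsection}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{A SHORT PROOF OF THE SCALING LIMITS FOR MARKOV BRANCHING
PROCESSES WITH LARGE INITIAL STATE}
\begin{abstract}
   M\"ohle and Vetter obtained three functional limit theorems for a
   continuous-time branching process started from many individuals. The
   limit is a Gaussian process, a stable Ornstein--Uhlenbeck type process or
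   a continuous-state branching process, according to the tail of the
   offspring law. All three theorems are derived here by one short argument.
   The conditional Laplace exponent of the scaled process is affine in the
   current state. Its two coefficients converge, by variation of constants
   in the backward equation, and this alone implies convergence in the
   Skorohod space. One hypothesis of the stable limit theorem is removed.

   \vspace{2mm}

   \noindent Keywords: Affine process; backward equation; branching process;
   Laplace exponent; stable law; tightness

   \vspace{2mm}

   \noindent 2020 Mathematics Subject Classification: Primary 60J80; 60F17
   Secondary 60J27
\end{abstract}

\subsection{Introduction}
Consider a population whose members act independently. Each of them is
replaced, at rate $a\in(0,\infty)$, by a random number of children
distributed as a variable $\xi$ with values in $\{0,1,2,\ldots\}$. Let
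$Z^{(n)}=(Z_t^{(n)})_{t\ge 0}$ be the size of the population when there are
$n\in\nz$ ancestors, and put $Z_t:=Z_t^{(1)}$. The basic theory of this
Markov branching process can be found in Harris \cite[Chapter V]{harris} and
in Athreya and Ney \cite[Chapter III]{athreyaney}.

M\"ohle and Vetter \cite{mv} determined the behavior of $Z^{(n)}$ as
$n\to\infty$ in three regimes, restated below as Theorems \ref{main1},
\ref{main2} and \ref{main3}; see also the thesis \cite{vetter}. The third
regime extends a result of Kukla and M\"ohle \cite{kuklamoehle} on the
fixation line of the Bolthausen--Sznitman coalescent. In \cite{mv} each regime
has its own proof. For finite variance it is a short one, based on the
multivariate central limit theorem and a convergence theorem for martingales
\cite{aldous2}. The stable case takes much longer. It uses a transfer lemma
for generating functions, with separate critical and non-critical arguments
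and a variant of L'Hospital's rule. It also needs uniform asymptotics of the
norming sequence and uniform convergence of space-time semigroups, and it
draws on four auxiliary lemmas. The infinite mean case uses two more transfer
lemmas and another semigroup argument.

The present note replaces all of this by one convergence criterion (Lemma
\ref{criterion}) and two applications of the variation of constants formula
(Lemmas \ref{finitemean} and \ref{infinitemean}). Two observations make this
possible. First, the backward equation for the Laplace exponent $v_t$ of
$Z_t$ is almost linear near the origin: in $v_t$ if the mean is finite, and in
$\log v_t$ in the third regime. Second, Laplace transforms at the two
arguments $\eta$ and $2\eta$ suffice to prove tightness, also for the centered
processes, which take both signs. No central limit theorem, Tauberian theorem
or semigroup theory is used, nor any result of \cite{mv}. The limit processes
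are constructed by the proof.

Proving limit theorems for branching processes through their Laplace exponents
is a classical method; see Kawazu and Watanabe \cite{kawazuwatanabe}, Grimvall
\cite{grimvall} and Li \cite[Section 2]{li}. The closest precedent of Lemma
\ref{criterion} is the work of Bansaye and Simatos \cite{bansayesimatos}. They
treat nonnegative time-inhomogeneous branching processes by this method and
prove tightness for the metric $|e^{-x}-e^{-y}|$. Checking tightness by
expanding the square of an increment of a test function is also a known
device; compare \cite[Chapter 3, Theorem 9.4]{ethierkurtz}. Exponents that are
affine in the state define the affine processes of \cite{dfs}, and Ma
\cite{ma} obtained fluctuation limits of Ornstein--Uhlenbeck type for
Galton--Watson processes with immigration. The contribution here is a form of
the method that covers the centered and the uncentered scalings at once, and
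its short verification in the three regimes.

The statements are collected in Section \ref{results} and proved in Sections
\ref{proofs1}--\ref{proofs3}. The appendix lists the textbook facts
(F1)--(F4) that are used. For $E=\rz$ or $E=[0,\infty)$, convergence in
$D_E[0,\infty)$ means convergence in distribution for the Skorohod $J_1$
topology.

\subsection{Results} \label{results}
Write $f(s):=\me(s^\xi)$ and $m:=\me(\xi)$. For $\theta>0$ and $t\ge 0$ let
$v_t(\theta):=-\log\me(e^{-\theta Z_t})\in(0,\infty)$, where
$e^{-\infty}:=0$. The probability generating function $F$ of $Z_t$ solves the
backward equation $\partial F/\partial t=a(f(F)-F)$. Substituting $F=e^{-v}$
gives
\begin{equation} \label{backward}
   \frac{\partial}{\partial t}v_t(\theta)=U(v_t(\theta)),\quad
   v_0(\theta)=\theta,\quad\mbox{where}\quad
   U(\theta):=a\big(1-e^\theta f(e^{-\theta})\big).
\end{equation}
In all cases considered the process does not explode. This is classical for
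$m<\infty$ and is part of Lemma \ref{infinitemean} otherwise. Let
$({\cal F}_t^{(n)})_{t\ge 0}$ be the filtration generated by $Z^{(n)}$. By the
strong Markov property and the branching property,
\begin{equation} \label{branching}
   \me\big(e^{-\theta Z_{S+t}^{(n)}}\,\big|\,{\cal F}_S^{(n)}\big)
   \ =\ \exp\big(-v_t(\theta)Z_S^{(n)}\big)
\end{equation}
for every bounded stopping time $S$ and every
${\cal F}_S^{(n)}$-measurable $\theta>0$.

\subsubsection{A convergence criterion}
In the following lemma $\varphi_n,\psi_n,\varphi,\psi$ are real functions of
$(s,t,\eta)\in[0,\infty)^2\times(0,\infty)$ that are continuous in $(s,t)$.
\begin{lemma} \label{criterion}
   For $n\in\nz$ let $X^{(n)}$ be a real c\`adl\`ag process with
   $X_0^{(n)}=x_0\in\rz$ and natural filtration
   $({\cal F}_t^{(n)})_{t\ge 0}$. Suppose that
   \begin{equation} \label{affine}
      \me\big(e^{-\eta X_{S+t}^{(n)}}\,\big|\,{\cal F}_S^{(n)}\big)
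      \ =\ \exp\big(\varphi_n(S,t,\eta)-\psi_n(S,t,\eta)X_S^{(n)}\big)
   \end{equation}
   for all bounded stopping times $S$, all $t\ge 0$ and all $\eta>0$, and that
   \begin{enumerate}
      \item[(i)] for each $\eta$, $\varphi_n\to\varphi$ and $\psi_n\to\psi$
         locally uniformly in $(s,t)$;
      \item[(ii)] $\psi>0$, $\varphi(s,0,\eta)=0$, $\psi(s,0,\eta)=\eta$, and
         $\varphi(0,t,0+)=\psi(0,t,0+)=0$.
   \end{enumerate}
   Then $X^{(n)}$ converges in $D_\rz[0,\infty)$ to a Markov process $X$,
   whose law is determined by $X_0=x_0$ and
   \begin{equation} \label{affinelimit}
      \me\big(e^{-\eta X_{s+t}}\,\big|\,X_r,\,r\le s\big)
      \ =\ \exp\big(\varphi(s,t,\eta)-\psi(s,t,\eta)X_s\big),
      \quad s,t\ge 0,\ \eta>0.
   \end{equation}
\end{lemma}

\subsubsection{The finite variance case}
If $m<\infty$, put $\lambda:=a(m-1)$ and $m(t):=\me(Z_t)=e^{\lambda t}$. The
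deviation of $U$ from linearity is
\begin{equation} \label{Rdef}
   R(\theta)\ :=\ \lambda\theta-U(\theta)
   \ =\ a\,\me\big(e^{-\theta(\xi-1)}-1+\theta(\xi-1)\big),\qquad\theta\ge 0.
\end{equation}
For $\alpha\in(1,2]$ define
\[
   I_\alpha(t)\ :=\ \int_0^t m(t-r)\,m(r)^\alpha\,{\rm d}r\ =\
   \begin{cases}
      t & \mbox{if $\lambda=0$,}\\
      e^{\lambda t}\,\dfrac{e^{\lambda(\alpha-1)t}-1}{\lambda(\alpha-1)}
        & \mbox{if $\lambda\ne 0$.}
   \end{cases}
\]
The next lemma serves both regimes with finite mean.
\begin{lemma} \label{finitemean}
   Let $m<\infty$, $\alpha\in(1,2]$ and $\kappa\ge 0$. Suppose that the
   numbers $a_n>0$ satisfy
   \begin{equation} \label{Rcond}
      a_n/n\to 0\qquad\mbox{and}\qquad
      nR(\eta/a_n)\to\kappa\eta^\alpha\quad\mbox{for all $\eta>0$.}
   \end{equation}
   Then $X_t^{(n)}:=(Z_t^{(n)}-nm(t))/a_n$ converges in $D_\rz[0,\infty)$ to
   a Markov process $X$ with $X_0=0$ and
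   $\me(e^{-\eta X_t})=\exp(\kappa I_\alpha(t)\eta^\alpha)$, $\eta\ge 0$.
   Moreover, $X_{s+t}-m(t)X_s$ is independent of $(X_r)_{r\le s}$ and has the
   law of $m(s)^{1/\alpha}X_t$.
\end{lemma}
If $\me(\xi^2)<\infty$, the classical formula for the variance
\cite[Chapter V]{harris} can be written as
$\sigma^2(t):={\rm Var}(Z_t)=a\,\me((\xi-1)^2)I_2(t)$.
\begin{theorem} \label{main1}
   Let $\me(\xi^2)<\infty$. Then $((Z_t^{(n)}-nm(t))/\sqrt n)_{t\ge 0}$
   converges in $D_\rz[0,\infty)$ to a centered Gaussian Markov process $X$
   with continuous paths, $X_0=0$ and
   ${\rm Cov}(X_s,X_t)=m(|s-t|)\sigma^2(\min\{s,t\})$.
\end{theorem}

\subsubsection{The finite mean infinite variance case}
\begin{theorem} \label{main2}
   Let $m<\infty$ and $\me(\xi^2)=\infty$. Suppose that, for some
   $\alpha\in(1,2]$ and some slowly varying $L:[1,\infty)\to(0,\infty)$,
   \begin{equation} \label{assumption}
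      1-f(s)\ =\ m(1-s)-(1-s)^\alpha L((1-s)^{-1}),\qquad s\in[0,1).
   \end{equation}
   Let $L(a_n)\sim a_n^\alpha/(\alpha n)$ and put $c(t):=aI_\alpha(t)$. Then
   $((Z_t^{(n)}-nm(t))/a_n)_{t\ge 0}$ converges in $D_\rz[0,\infty)$ to a
   Markov process $X$ with $X_0=0$. The variable $X_t$ is $\alpha$-stable with
   \[
      \me(e^{-\eta X_t})=e^{c(t)\eta^\alpha/\alpha},\quad\eta\ge 0,\qquad
      \me(e^{iuX_t})=e^{c(t)(-iu)^\alpha/\alpha},\quad u\in\rz.
   \]
   Its mean is $0$, and for $t>0$ its variance is $c(t)$ if $\alpha=2$ and
   infinite otherwise. Given $X_s=x$, the law of $X_{s+t}$ is that of
   $xm(t)+m(s)^{1/\alpha}X_t$.
\end{theorem}
\begin{remark}
   The statement in \cite{mv} also requires $L(x)\to\infty$. Without this
   requirement the theorem covers, for instance,
   $f(s)=s+(1-s)^\alpha/\alpha$ with $\alpha\in(1,2)$, which is one of the
   examples considered there.
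\end{remark}

\subsubsection{The infinite mean case}
Now let $m=\infty$, define $L(x):=x(1-f(1-x^{-1}))$ for $x\ge 1$, and assume
that
\begin{equation} \label{AB}
   L(x)\ =\ A\log x+B+o(1),\qquad x\to\infty,
\end{equation}
for some $A\in(0,\infty)$ and $B\in\rz$. Put
\[
   \alpha(t)\ :=\ e^{-aAt},\qquad
   \beta(t)\ :=\ \exp\Big(\frac{B-1}{A}(1-\alpha(t))\Big).
\]
\begin{lemma} \label{infinitemean}
   Under (\ref{AB}), $v_t(\theta)/\theta^{\alpha(t)}\to\beta(t)$ as
   $\theta\to 0$, locally uniformly in $t\ge 0$. In particular,
   $\pr(Z_t<\infty)=e^{-v_t(0+)}=1$.
\end{lemma}
\begin{theorem} \label{main3}
   Under (\ref{AB}), $(n^{-1/\alpha(t)}Z_t^{(n)})_{t\ge 0}$ converges in
   $D_{[0,\infty)}[0,\infty)$ to a continuous-state branching process $X$.
   The variable $X_t$ is $\alpha(t)$-stable with
   $\me(e^{-\eta X_t})=\exp(-\beta(t)\eta^{\alpha(t)})$, $\eta\ge 0$. Given
   $X_s=x$, the law of $X_{s+t}$ is that of $x^{1/\alpha(t)}X_t$.
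\end{theorem}

\subsection{Proof of Lemma \ref{criterion}} \label{proofs1}
\begin{proof}
   Steps 1 and 2 verify the two conditions of Aldous' criterion (F1). Both use
   the identity $(1-e^{-x})^2=1-2e^{-x}+e^{-2x}$. Step 3 identifies the limit.
   By (\ref{affine}) with $S=0$,
   \[
      \ell_n(t,\eta):=\me\big(e^{-\eta X_t^{(n)}}\big)\ \to\
      \ell(t,\eta):=\exp\big(\varphi(0,t,\eta)-\psi(0,t,\eta)x_0\big),
   \]
   and $\ell(t,0+)=1$ by (ii).

   \vspace{2mm}

   {\bf Step 1.} (Compact containment)
   Given $T,\varepsilon>0$, choose $\eta>0$ with
   $1-2\ell(T,\eta)+\ell(T,2\eta)<\varepsilon$. By (\ref{affine}),
   \[
      N_s\ :=\ \exp\big(\varphi_n(s,T-s,\eta)-\psi_n(s,T-s,\eta)X_s^{(n)}\big),
      \qquad s\in[0,T],
   \]
   is a c\`adl\`ag martingale with $N_T=\exp(-\eta X_T^{(n)})$. For large $n$,
   Doob's inequality gives
   \[
      \pr\Big(\sup_{s\le T}|N_s-1|\ge\tfrac12\Big)
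      \ \le\ 4\big(1-2\ell_n(T,\eta)+\ell_n(T,2\eta)\big)\ <\ 4\varepsilon.
   \]
   Outside this event $|\log N_s|\le\log 2$ for all $s\le T$. Uniformly in
   $s\le T$ and large $n$, $\varphi_n(s,T-s,\eta)$ is bounded and
   $\psi_n(s,T-s,\eta)$ is bounded below by a positive constant. Hence there
   is $K$ such that $\pr(\sup_{s\le T}|X_s^{(n)}|>K)<4\varepsilon$ for all
   large $n$.

   \vspace{2mm}

   {\bf Step 2.} (Small increments)
   Let $S_n\le T$ be stopping times and $0\le h_n\to 0$, and put
   $\Delta_n:=X_{S_n+h_n}^{(n)}-X_{S_n}^{(n)}$. By (\ref{affine}),
   \[
      \me\big(e^{-\eta\Delta_n}\,\big|\,{\cal F}_{S_n}^{(n)}\big)
      \ =\ \exp\Big(\varphi_n(S_n,h_n,\eta)
      +\big(\eta-\psi_n(S_n,h_n,\eta)\big)X_{S_n}^{(n)}\Big).
   \]
   By (i) and (ii), the right side tends to $1$ uniformly on the event
   $G_n:=\{|X_{S_n}^{(n)}|\le K\}$, for any fixed $K$. Taking $\eta=1$ and
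   $\eta=2$ shows that $\me((1-e^{-\Delta_n})^2\,1_{G_n})\to 0$. By Step 1,
   $\liminf_n\pr(G_n)$ is close to $1$ for large $K$. So $\Delta_n\to 0$ in
   probability, and $(X^{(n)})_{n\in\nz}$ is tight by (F1).

   \vspace{2mm}

   {\bf Step 3.} (Identification of the limit)
   Let $X$ be the limit along a subsequence and let $J$ be the set of times
   provided by (F2). Then $X_0=x_0$. Take $r_1,\ldots,r_k\le s$ and $s+t$,
   with all these times and $s$ in $J$. For a bounded continuous $g$ put
   $\Gamma_n:=g(X_{r_1}^{(n)},\ldots,X_{r_k}^{(n)})$. By (\ref{affine}),
   \[
      \me\big(\Gamma_n\,e^{-\eta X_{s+t}^{(n)}}\big)\ =\
      \me\big(\Gamma_n\,e^{\varphi_n(s,t,\eta)-\psi_n(s,t,\eta)X_s^{(n)}}\big).
   \]
   Both integrands have second moment at most
   $\|g\|_\infty^2\,\ell_n(s+t,2\eta)$, the right one by Jensen's inequality.
   They are thus uniformly integrable, and the same identity holds for
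   $X,\varphi,\psi$. By Fatou's lemma its integrands have second moment at
   most $\|g\|_\infty^2\,\ell(s+t,2\eta)$, which is locally bounded in $s+t$.
   The identity therefore extends to arbitrary times: shift them all by
   $\delta>0$ into $J$, let $\delta\to 0$ and use right-continuity. This
   proves (\ref{affinelimit}).

   By (F3), equation (\ref{affinelimit}) prescribes the conditional law of
   $X_{s+t}$ given $(X_r)_{r\le s}$ as a function of $X_s$. So $X$ is Markov,
   and its finite-dimensional distributions do not depend on the subsequence.
   Hence the whole sequence converges.
\end{proof}

\subsection{Proofs concerning Theorems \ref{main1} and \ref{main2}}
\label{proofs2}
\begin{proof} (of Lemma \ref{finitemean})
   Fix $\eta,T>0$ and put $w_n(t):=a_nv_t(\eta/a_n)$ and $R_n(x):=nR(x/a_n)$.
   Equation (\ref{backward}) becomes $w_n'=\lambda w_n-(a_n/n)R_n(w_n)$ with
   $w_n(0)=\eta$. Variation of constants yields
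   \begin{equation} \label{voc1}
      d_n(t)\ :=\ \frac{n}{a_n}\big(m(t)\eta-w_n(t)\big)
      \ =\ \int_0^t m(t-r)R_n(w_n(r))\,{\rm d}r.
   \end{equation}
   By (\ref{Rdef}), $R$ is nonnegative and convex with $R(0)=0$, hence
   non-decreasing. The convergence $R_n(x)\to\kappa x^\alpha$ is therefore
   uniform on bounded subsets of $[0,\infty)$. Now (\ref{voc1}) shows first
   that $0<w_n(t)\le m(t)\eta$, and then that $d_n$ is bounded on $[0,T]$
   uniformly in $n$. Since $a_n/n\to 0$, we get $w_n(t)\to m(t)\eta$ uniformly
   on $[0,T]$. Inserting this in the integral gives
   $d_n(t)\to\kappa I_\alpha(t)\eta^\alpha$ uniformly on $[0,T]$.

   Substitute $\theta=\eta/a_n$ and $Z_s^{(n)}=nm(s)+a_nX_s^{(n)}$ in
   (\ref{branching}). The result is (\ref{affine}) with
   \[
      \varphi_n=m(s)d_n(t)\ \to\ \kappa\,m(s)I_\alpha(t)\eta^\alpha,\qquad
      \psi_n=w_n(t)\ \to\ m(t)\eta.
   \]
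   These limits satisfy (ii), so Lemma \ref{criterion} applies with $x_0=0$.
   By (\ref{affinelimit}), the Laplace transform of $X_{s+t}-m(t)X_s$ given
   $(X_r)_{r\le s}$ is the non-random function
   $\exp(\kappa\,m(s)I_\alpha(t)\eta^\alpha)$. For $s=0$ this is the transform
   of $X_t$, and so in general it is that of $m(s)^{1/\alpha}X_t$.
\end{proof}

\begin{proof} (of Theorem \ref{main1})
   We have $0\le e^{-x}-1+x\le 2x^2$ for $x\ge -1$. Dominated convergence in
   (\ref{Rdef}) thus gives $R(\theta)/\theta^2\to\kappa:=a\,\me((\xi-1)^2)/2$
   as $\theta\to 0$. Hence (\ref{Rcond}) holds with $a_n=\sqrt n$ and
   $\alpha=2$. In the limit given by Lemma \ref{finitemean}, $X_t$ is centered
   normal with variance $2\kappa I_2(t)=\sigma^2(t)$, and $X_t/m(t)$ has
   independent centered normal increments. So $(X_t/m(t))_{t\ge 0}$ has the
   law of a Brownian motion run with the continuous clock
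   $\sigma^2(t)/m(t)^2$. Consequently $X$ is Gaussian and continuous, and
   ${\rm Cov}(X_s,X_{s+t})=m(t)\sigma^2(s)$.
\end{proof}

\begin{proof} (of Theorem \ref{main2})
   With $y:=1-e^{-\theta}$, assumption (\ref{assumption}) says that
   \[
      R(\theta)\ =\ ae^\theta y^\alpha L(1/y)-\lambda(e^\theta-1-\theta).
   \]
   Since $\me(\xi^2)=\infty$, Fatou's lemma in (\ref{Rdef}) gives
   $R(\theta)/\theta^2\to\infty$ as $\theta\to 0$. The last term is
   $O(\theta^2)$ and hence negligible, so
   $R(\theta)\sim a\theta^\alpha L(1/\theta)$ by (F4). The function
   $x^{-\alpha}L(x)$ is positive and, by (\ref{assumption}), continuous on
   $[1,\infty)$. Its values at $a_n$ tend to $0$, which forces $a_n\to\infty$.
   Therefore
   \[
      \frac{a_n}{n}\ \sim\ \alpha a_n^{1-\alpha}L(a_n)\ \to\ 0,\qquad
      nR(\eta/a_n)\ \sim\ a\eta^\alpha\,\frac{nL(a_n)}{a_n^\alpha}
      \ \to\ \frac{a}{\alpha}\eta^\alpha,
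   \]
   and Lemma \ref{finitemean} applies with $\kappa=a/\alpha$. The
   characteristic function of $X_t$ is obtained from its Laplace transform by
   analytic continuation (F3). The mean and the variance are read off from the
   first two derivatives of the Laplace transform at $0+$.
\end{proof}

\subsection{Proofs concerning Theorem \ref{main3}} \label{proofs3}
\begin{proof} (of Lemma \ref{infinitemean})
   The definition of $L$ gives
   $U(\theta)=a(e^\theta-1)\big(L((1-e^{-\theta})^{-1})-1\big)$. By (\ref{AB}),
   \[
      H(\theta)\ :=\ \frac{U(\theta)}{a\theta}+A\log\theta\ \to\ B-1,
      \qquad\theta\to 0.
   \]
   In particular $M:=\sup_{0<\theta\le 1}|H(\theta)|<\infty$. Equation
   (\ref{backward}) becomes $(\log v_t)'=-aA\log v_t+aH(v_t)$, and variation
   of constants yields
   \begin{equation} \label{voc2}
      \log v_t(\theta)\ =\ \alpha(t)\log\theta
      +a\int_0^t\alpha(t-r)H(v_r(\theta))\,{\rm d}r.
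   \end{equation}
   Fix $T>0$ and let $\theta$ be so small that
   $\delta(\theta):=\theta^{\alpha(T)}e^{aMT}<1$. If $t\le T$ and
   $v_r(\theta)\le 1$ for all $r\le t$, then (\ref{voc2}) gives
   $v_t(\theta)\le\delta(\theta)$. So the continuous function
   $t\mapsto v_t(\theta)$, which starts at $\theta<1$, does not reach $1$ on
   $[0,T]$, and it is bounded there by $\delta(\theta)$. As $\theta\to 0$ it
   follows that $H(v_r(\theta))\to B-1$ uniformly in $r\le T$. The last term
   of (\ref{voc2}) therefore converges, uniformly in $t\le T$, to
   $a(B-1)\int_0^t\alpha(r)\,{\rm d}r=\log\beta(t)$.
\end{proof}

\begin{proof} (of Theorem \ref{main3})
   Let $X_t^{(n)}:=n^{-1/\alpha(t)}Z_t^{(n)}$ and
   $\theta_n:=\eta n^{-1/\alpha(s+t)}$. By (\ref{branching}) and
   $\alpha(s+t)=\alpha(s)\alpha(t)$, equation (\ref{affine}) holds with
   $\varphi_n=0$ and
   \[
      \psi_n(s,t,\eta)\ =\ n^{1/\alpha(s)}v_t(\theta_n)
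      \ =\ \eta^{\alpha(t)}\,\frac{v_t(\theta_n)}{\theta_n^{\alpha(t)}}.
   \]
   Since $\theta_n\le\eta/n$, Lemma \ref{infinitemean} shows that
   $\psi_n\to\beta(t)\eta^{\alpha(t)}$ locally uniformly in $(s,t)$. Condition
   (ii) holds, so Lemma \ref{criterion} applies with $x_0=1$. The convergence
   takes place in $D_{[0,\infty)}[0,\infty)$, because this subspace is closed.
   Given $X_s=x$, the Laplace transform of $X_{s+t}$ is
   $\exp(-x\beta(t)\eta^{\alpha(t)})$. For $s=0$ and $x=1$ this is the
   transform of $X_t$, and so in general it is that of $x^{1/\alpha(t)}X_t$.
   The exponent is linear in $x$ and does not depend on $s$. Thus $X$ is a
   continuous-state branching process.
\end{proof}

\subsection{Appendix}
For reference we state the general facts used above.
\begin{enumerate}
   \item[(F1)] (Aldous \cite[Theorem 1]{aldous}; for the half-line see
      \cite[Theorem VI.4.5]{jacodshiryaev}.) A sequence of real c\`adl\`ag
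      processes $X^{(n)}$ is tight in $D_\rz[0,\infty)$ if the following two
      conditions hold for every $T>0$. First,
      $\lim_{K\to\infty}\limsup_n\pr(\sup_{s\le T}|X_s^{(n)}|>K)=0$. Second,
      $X_{S_n+h_n}^{(n)}-X_{S_n}^{(n)}\to 0$ in probability whenever
      $S_n\le T$ is a stopping time of $X^{(n)}$ and $0\le h_n\to 0$.
   \item[(F2)] (\cite[Chapter 3, Sections 2 and 7]{ethierkurtz}.) A tight
      sequence of laws on $D_\rz[0,\infty)$ is relatively compact, and a law on
      this space is determined by its finite-dimensional distributions. If
      $X^{(n)}\to X$ in $D_\rz[0,\infty)$, then the finite-dimensional
      distributions converge at all times in a set $J\subseteq[0,\infty)$ that
      contains $0$ and has countable complement.
   \item[(F3)] Let $V$ be a real random variable with $\me(e^{-\eta V})<\infty$
      for all $\eta>0$. By dominated convergence, $z\mapsto\me(e^{-zV})$ is
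      holomorphic for ${\rm Re}\,z>0$ and continuous for ${\rm Re}\,z\ge 0$.
      Its values at the positive rationals therefore determine the
      characteristic function of $V$, and hence its law.
   \item[(F4)] (\cite[Theorem 1.2.1 and Proposition 1.3.6]{bgt}.) If $L$ is
      measurable and slowly varying, then, as $x\to\infty$, $L(cx)/L(x)\to 1$
      uniformly for $c$ in compact subsets of $(0,\infty)$, and
      $x^{-\delta}L(x)\to 0$ for every $\delta>0$.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{aldous} {\sc Aldous, D.} (1978) Stopping times and tightness.
   {\it Ann. Probab.} {\bf 6}, 335--340.
\bibitem{aldous2} {\sc Aldous, D.} (1989) Stopping times and tightness II.
   {\it Ann. Probab.} {\bf 17}, 586--595.
\bibitem{athreyaney} {\sc Athreya, K.B. and Ney, P.E.} (1972)
   {\it Branching Processes}. Springer, New York.
\bibitem{bansayesimatos} {\sc Bansaye, V. and Simatos, F.} (2015) On the
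   scaling limits of Galton--Watson processes in varying environments.
   {\it Electron. J. Probab.} {\bf 20}, no.~75, 1--36.
\bibitem{bgt} {\sc Bingham, N.H., Goldie, C.M. and Teugels, J.L.} (1987)
   {\it Regular Variation}. Cambridge University Press, Cambridge.
\bibitem{dfs} {\sc Duffie, D., Filipovi\'c, D. and Schachermayer, W.} (2003)
   Affine processes and applications in finance.
   {\it Ann. Appl. Probab.} {\bf 13}, 984--1053.
\bibitem{ethierkurtz} {\sc Ethier, S.N. and Kurtz, T.G.} (1986)
   {\it Markov Processes: Characterization and Convergence}. Wiley, New York.
\bibitem{grimvall} {\sc Grimvall, A.} (1974) On the convergence of sequences
   of branching processes. {\it Ann. Probab.} {\bf 2}, 1027--1045.
\bibitem{harris} {\sc Harris, T.E.} (1963) {\it The Theory of Branching
   Processes}. Springer, Berlin.
\bibitem{jacodshiryaev} {\sc Jacod, J. and Shiryaev, A.N.} (2003)
   {\it Limit Theorems for Stochastic Processes}, 2nd ed. Springer, Berlin.
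\bibitem{kawazuwatanabe} {\sc Kawazu, K. and Watanabe, S.} (1971) Branching
   processes with immigration and related limit theorems.
   {\it Theory Probab. Appl.} {\bf 16}, 36--54.
\bibitem{kuklamoehle} {\sc Kukla, J. and M\"ohle, M.} (2018) On the block
   counting process and the fixation line of the Bolthausen--Sznitman
   coalescent. {\it Stochastic Process. Appl.} {\bf 128}, 939--962.
\bibitem{li} {\sc Li, Z.} (2019) Continuous-state branching processes with
   immigration. arXiv:1901.03521.
\bibitem{ma} {\sc Ma, C.} (2009) A fluctuation limit theorem of branching
   processes with immigration and statistical applications. arXiv:0906.2586.
\bibitem{mv} {\sc M\"ohle, M. and Vetter, B.} (2021) Asymptotics of
   continuous-time discrete state space branching processes for large initial
   state. {\it Markov Process. Related Fields} {\bf 27}, 1--42. Statements and
   comparisons refer to the version arXiv:2002.05940.
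\bibitem{vetter} {\sc Vetter, B.} (2023) {\it On Some Scaling Limits for
   Branching and Coalescent Processes}. Dissertation, Universit\"at T\"ubingen.
\end{thebibliography}
\end{document}
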